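\documentclass{article}
\title{Determinantal point processes from pairs of classical characters and conformal welding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
Betea proved that the measures on partitions with weights $sp_\lambda s_\lambda$ and $o_\lambda s_\lambda$ are determinantal, under a growth condition on the specializations. We remove the condition: his kernel, summed in the sense of Abel, is valid whenever the measure exists. We also allow both factors to be symplectic or orthogonal, which gives probability measures with theta function kernels. These results hold within a larger family, in which each factor depends on an arbitrary local coordinate and the kernel is given by conformal welding. We show that this family cannot be enlarged among Cauchy identities of product form, and that its Hermitian members exist exactly for Weil--Petersson curves and specializations of finite energy.
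\end{abstract}

\section{Introduction and main results.}

\paragraph{Background.} A specialization $\rho$ of the symmetric functions is encoded by the formal series $H(\rho;y)=\exp\sum_{k\ge1}p_k(\rho)y^k/k$. A partition $\lambda$ is encoded by the subset $S(\lambda)=\{\lambda_i-i+1/2\}$ of $\Z'=\Z+1/2$. A complex measure $m$ on partitions is \emph{determinantal} with kernel $K$ if
\[
m(\{k_1,\dots,k_n\}\subset S(\lambda))=\det[K(k_i,k_j)]_{1\le i,j\le n}
\]
for all distinct $k_i\in\Z'$. Okounkov~\cite{oko} proved this for the weights $s_\lambda(\rho^+)s_\lambda(\rho^-)$. Betea~\cite[Theorem~1]{bet} (see also~\cite{bet18}) replaced the first factor by a universal symplectic or orthogonal character~\cite{kt}. For $sp_\lambda(\rho^+)s_\lambda(\rho^-)$ he found the kernel
\begin{equation}\label{eq:betea}
\oint\!\!\oint_{|w|<|z|}\frac{F(z)}{F(w)}\,\frac{1-w^2}{(1-wz)(1-w/z)}\,\frac{\dx z\,\dx w}{(2\pi\im)^2z^{a+3/2}w^{-b+1/2}},\qquad F(z)=\frac{H(\rho^+;z)}{H(\rho^-;z)H(\rho^-;1/z)},
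\end{equation}
with $1-z^2$ in place of $1-w^2$ in the orthogonal case. His hypothesis is
\begin{equation}\label{eq:hyp}
k^{-1}p_k(\rho^\pm)=O(r_\pm^k),\qquad r_-<\min(1,1/r_+),
\end{equation}
and he suggested that it could be weakened. Cuenca and Mucciconi~\cite{cm} extended the symplectic measure to a process with one symplectic end and one Schur end. The case $\rho^+=0$ goes back to Rains~\cite{rai} and was revisited in~\cite{cjj}.

We address three questions left by these works. Can the remaining Schur factor be symplectic or orthogonal as well? Is any hypothesis like~\eqref{eq:hyp} needed? Which functions can replace the factor $1-y_iy_j$ of the symplectic Cauchy identity?

Several of our ingredients are classical. The functions~\eqref{eq:def} below are Pl\"ucker coordinates of genus zero points of the Grassmannian of~\cite{sw}, and pairing free fermion states by sewing surfaces is an idea from conformal field theory~\cite{seg}. Weights of this kind are principal minors of a matrix $L$, so they are abstractly determinantal when $L$ is of trace class~\cite{bo,bos}. Grunsky coefficients are linked to Hirota equations in~\cite{teo}, and to Szeg\H{o} limits on Weil--Petersson curves in~\cite{joh}. Our contributions are the explicit kernels, their validity without convergence assumptions, and the two characterizations in Theorems~\ref{thm:conv} and~\ref{thm:wp}.

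\paragraph{Outline.} The results are stated below and proved in Section~\ref{sec:proof}. Section~\ref{sec:rem} contains remarks on their scope.

\paragraph{Main results.} A \emph{coordinate} is a formal series $x(y)=y^{-1}+c_0+c_1y+\cdots$. Put
\begin{equation}\label{eq:def}
s^x_\lambda(\rho)=\det\Big[\,[y^{\lambda_i-i+1}]\,H(\rho;y)\,x(y)^{j-1}\Big]_{1\le i,j\le N},
\end{equation}
where $[y^n]$ extracts a coefficient. This is independent of $N\ge\ell(\lambda)$. Expanding $\det[H(\rho;y_i)x(y_i)^{j-1}]$ by Cauchy--Binet and dividing by $\det[y_i^{1-j}]$ gives
\begin{equation}\label{eq:cauchy}
\sum_\lambda s^x_\lambda(\rho)s_\lambda(y_1,y_2,\dots)=\prod_iH(\rho;y_i)\prod_{i<j}\Phi_x(y_i,y_j),\qquad \Phi_x(y,y')=\frac{x(y)-x(y')}{1/y-1/y'}.
\end{equation}
Let $t\rho$ denote the specialization with power sums $t^kp_k(\rho)$. Then
\begin{equation}\label{eq:scale}
t^{|\lambda|}s^x_\lambda(\rho)=s^{x^t}_\lambda(t\rho),\qquad x^t(y)=t\,x(ty).
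\end{equation}

For $x=y^{-1}+qy$ we have $\Phi_x=1-qyy'$, and we write $sp^{(q)}_\lambda$ for $s^x_\lambda$. Replacing $H(\rho;y)$ by $(1-qy^2)H(\rho;y)$ defines $o^{(q)}_\lambda$. By~\eqref{eq:cauchy}, these are $sp_\lambda$ and $o_\lambda$ at $q=1$, and both are $s_\lambda$ at $q=0$. By~\eqref{eq:scale}, $sp^{(t^2)}_\lambda(t\rho)=t^{|\lambda|}sp_\lambda(\rho)$, and likewise for $o$.

Fix coordinates $x_\pm$ and specializations $\rho^\pm$, write $H_\pm(y)=H(\rho^\pm;y)$, and set
\begin{equation}\label{eq:measure}
m(\lambda)=Z^{-1}u_\lambda v_\lambda,\qquad u_\lambda=s^{x_+}_\lambda(\rho^+),\quad v_\lambda=s^{x_-}_\lambda(\rho^-),\quad Z=\sum_\lambda u_\lambda v_\lambda.
\end{equation}
We say that $m$ \emph{exists} if this sum converges absolutely and $Z\ne0$. We first work under the following condition, which Theorem~\ref{thm:abel} will remove.
\begin{itemize}
\item[(A)] There are $R_\pm\in(0,\infty)$ with $R_+R_->1$ such that, for $|y|<R_\pm$, the series $H_\pm$ converges and has no zeros, and $x_\pm$ converges (away from its pole) and is injective.
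\end{itemize}
For Betea's measures, \eqref{eq:hyp} gives (A) with $R_+=\min(1,1/r_+)$ and $R_-=1/r_-$.

Let $\An=\{1/R_-<|z|<R_+\}$ and $\tilde x(z)=x_-(1/z)$. Consider the Jordan domains
\[
\Omega_+=\C\setminus x_+(\{|y|\le1/R_-\}),\qquad \Omega_-=\C\setminus x_-(\{|y|\le1/R_+\}).
\]
The maps $x_+$ and $\tilde x$ embed $\An$ as a boundary collar in $\Omega_+$ and $\Omega_-$. Gluing the two domains along $\An$ gives a Riemann sphere $\Sigma$, their conformal welding. Choose a meromorphic function $X$ of degree one on $\Sigma$, with its pole outside $\Omega_+$ and its zero outside $\Omega_-$. For $f$ holomorphic on $\An$ put
\[
\Ca f(z)=\frac1{2\pi\im}\oint_{|w|<|z|}\frac{f(w)X'(w)}{X(z)-X(w)}\,\dx w.
\]
All contours are counterclockwise circles about $0$ in $\An$. Finally define
\begin{equation}\label{eq:F}
J(z)=\frac{H_+(z)H_-(1/z)}{z\,X(z)\,\tilde x'(z)},\qquad F=H_+\exp(-\Ca\log J).
\end{equation}
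The logarithm exists on $\An$, because $X$ has winding number $-1$ and $H_+(z)$, $H_-(1/z)$, $\tilde x'(z)$ have winding number $0$.

\begin{thm}\label{thm:weld}
Under \textup{(A)}, the measure $m$ exists and is determinantal with kernel
\begin{equation}\label{eq:kernel}
K(a,b)=\oint\!\!\oint_{|w|<|z|}\frac{F(z)}{F(w)}\,\frac{wX'(w)}{X(z)-X(w)}\,\frac{\dx z\,\dx w}{(2\pi\im)^2z^{a+3/2}w^{-b+1/2}}.
\end{equation}
\end{thm}

For two classical characters, $\Sigma$ is the quotient of an elliptic curve by an involution, and everything is explicit. Write $(z;q)_\infty=\prod_{n\ge0}(1-q^nz)$ and $\theta_q(z)=(z;q)_\infty(q/z;q)_\infty$.

\begin{thm}\label{thm:theta}
Let $\chi,\tilde\chi\in\{sp,o\}$ and $q\in\C$. Suppose $H_\pm$ is holomorphic and zero-free for $|y|<R_\pm$, where $R_+\le1$, $|q|R_-^2\le1$ and $R_+R_->1$. Then the measure with weights $\chi_\lambda(\rho^+)\tilde\chi^{(q)}_\lambda(\rho^-)$ exists and is determinantal with kernel
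\begin{gather}\label{eq:theta}
K(a,b)=\oint\!\!\oint_{|w|<|z|}\frac{F_q(z)}{F_q(w)}\,\frac{(q;q)_\infty^2\,\theta_{q^2}(\xi^2)\,\theta_{q^2}(q\eta^2)}{\theta_q(wz)\,\theta_q(w/z)}\,\frac{\dx z\,\dx w}{(2\pi\im)^2z^{a+3/2}w^{-b+1/2}},\\
F_q(z)=\prod_{n\ge0}\frac{H_+(q^nz)\,H_+(q^{n+1}/z)}{H_-(q^nz)\,H_-(q^n/z)}.\notag
\end{gather}
Here $\xi=w$ if $\chi=sp$ and $\xi=z$ if $\chi=o$, while $\eta=z$ if $\tilde\chi=sp$ and $\eta=w$ if $\tilde\chi=o$. The normalization is
\begin{equation}\label{eq:Z}
Z=\prod_{k\ge1}(1-q^k)^{-1/2}\exp\frac{2a_kb_k-q^ka_k^2-b_k^2}{2k(1-q^k)},
\end{equation}
where $a_k=p_k(\rho^+)\pm\mathbf 1_{2\mid k}$ and $b_k=p_k(\rho^-)\pm q^{k/2}\mathbf 1_{2\mid k}$, each sign being $+$ for $sp$ and $-$ for $o$.
\end{thm}

At $q=0$, where $\theta_{q^2}(q\eta^2)$ is read as $1$, this is Betea's theorem. For $0<t<1$, the choice $q=t^2$, $\rho^-=t\overline{\rho^+}$ gives the nonnegative weights $t^{|\lambda|}|sp_\lambda(\rho^+)|^2$ and $t^{|\lambda|}|o_\lambda(\rho^+)|^2$.

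We now drop (A). Replace $v_\lambda$ by $t^{|\lambda|}v_\lambda$ and put $Z_t=\sum_\lambda t^{|\lambda|}u_\lambda v_\lambda$. If $x_\pm$ and $H_\pm$ converge near $0$, then by~\eqref{eq:scale} condition (A) holds for small $t\neq0$, and~\eqref{eq:kernel} gives a kernel $K_t$. We will see that $K_t(a,b)$ is a power series in $t$ whose coefficients are polynomials in those of $x_\pm$ and $H_\pm$. Hence $K_t(a,b)\in\C[[t]]$ is defined for all data, even divergent ones. For classical characters, one substitutes $q\to t^2q$ and $\rho^-\to t\rho^-$ in~\eqref{eq:betea} or~\eqref{eq:theta} and expands in $t$.

Call $(a,b)$ \emph{essential} if $K_t(a,b)$ is a factor of a nonzero cyclic product
\[
K_t(a_1,a_2)K_t(a_2,a_3)\cdots K_t(a_r,a_1),\qquad r\ge1.
\]
The other entries contribute to no principal minor of $K_t$.

\begin{thm}\label{thm:abel}
Let $x_\pm$ and $\rho^\pm$ be arbitrary, and assume only that $m$ exists. For every essential pair $(a,b)$, the series $Z_tK_t(a,b)$ converges for $|t|<1$, and the limit
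\[
K(a,b)=Z^{-1}\lim_{t\uparrow1}Z_tK_t(a,b)
\]
exists. With $K(a,b)=0$ for the other pairs, $m$ is determinantal with kernel $K$.
\end{thm}

In particular, \eqref{eq:hyp} can be deleted from Betea's theorem once his kernels are read in this way. The next result shows that~\eqref{eq:cauchy} contains every admissible replacement for $1-y_iy_j$.

\begin{thm}\label{thm:conv}
Let $\Phi(y,y')$ be symmetric and holomorphic near $(0,0)$, with $\Phi(y,0)=1$. Define $u^\Phi_\lambda(\rho)$ by
\[
\sum_\lambda u^\Phi_\lambda(\rho)s_\lambda(y_1,y_2,\dots)=\prod_iH(\rho;y_i)\prod_{i<j}\Phi(y_i,y_j).
\]
The measures with weights $u^\Phi_\lambda(\rho^+)s_\lambda(\rho^-)$ are determinantal whenever they exist if and only if $\Phi=\Phi_x$ for some coordinate $x$.
\end{thm}

The \emph{Hermitian} measures, with weights $|s^x_\lambda(\rho)|^2$, are true probability measures, and we can say exactly when they exist. Suppose $x$ maps the unit disc conformally onto the exterior of a quasicircle. The curve is called \emph{Weil--Petersson} if $\log(-y^2x'(y))$ has finite Dirichlet integral in the disc~\cite{tt}.

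\begin{thm}\label{thm:wp}
We have $\sum_\lambda|s^x_\lambda(\rho)|^2<\infty$ if and only if $x$ maps the unit disc conformally onto the exterior of a Weil--Petersson quasicircle and $\sum_k|p_k(\rho)|^2/k<\infty$. In particular, for $t>0$ and $\chi\in\{sp,o\}$, the sum $\sum_\lambda t^{|\lambda|}|\chi_\lambda(\rho)|^2$ is finite if and only if $t<1$ and $\sum_kt^k|p_k(\rho)|^2/k<\infty$.
\end{thm}

Finally, Theorem~\ref{thm:weld} has a multi-time version in the spirit of~\cite{or}. Give the sequence $(\lambda^0,\dots,\lambda^M)$ the weight $u_{\lambda^0}\prod_{s=1}^M\omega_s(\lambda^{s-1},\lambda^s)\,v_{\lambda^M}$, where each step is of one of two kinds:
\begin{itemize}
\item $\omega_s(\lambda,\mu)=s_{\mu/\lambda}(\sigma_s)$, with $H(\sigma_s;y)$ holomorphic and zero-free for $|y|<R_+$. Then put $\phi_s(z)=H(\sigma_s;z)$.
\item $\omega_s(\lambda,\mu)=s_{\lambda/\mu}(\sigma_s)$, with $H(\sigma_s;y)$ holomorphic and zero-free for $|y|<R_-$. Then put $\phi_s(z)=H(\sigma_s;1/z)$.
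\end{itemize}
Define $F_0$ as in~\eqref{eq:F}, with $J$ multiplied by $\phi_1\cdots\phi_M$, and put $F_s=F_0\phi_1\cdots\phi_s$.

\begin{thm}\label{thm:proc}
Under \textup{(A)}, these weights are absolutely summable with nonzero sum, and the point process $\{(s,a):a\in S(\lambda^s)\}$ is determinantal. Its kernel $K(s,a;s',b)$ is~\eqref{eq:kernel} with $F_s(z)/F_{s'}(w)$ in place of $F(z)/F(w)$, where $|w|<|z|$ if $s\le s'$ and $|w|>|z|$ otherwise.
\end{thm}

The process of~\cite{cm} is a marginal of the case $x_+=y^{-1}+y$, $x_-=y^{-1}$.

\section{The proofs}\label{sec:proof}

\paragraph{Proof of Theorem~\ref{thm:wp}.} Write
\[
\log\Phi_x(y,y')=-\sum_{k,l\ge1}\frac{G_{kl}}{\sqrt{kl}}\,y^ky'^l,\qquad \log H(\rho;y)-\tfrac12\log(-y^2x'(y))=\sum_{k\ge1}\frac{\alpha_k}{\sqrt k}\,y^k.
\]
The symmetric matrix $G$ is the Grunsky matrix of $x$. Since $\Phi_x(y,y)=-y^2x'(y)$, the series~\eqref{eq:cauchy} equals
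\[
\tau=\exp\Big(\sum_k\alpha_k\zeta_k-\frac12\sum_{k,l}G_{kl}\zeta_k\zeta_l\Big),\qquad \zeta_k=p_k(y_1,y_2,\dots)/\sqrt k.
\]
The Schur functions are orthonormal for the Hall inner product, so $\sum|s^x_\lambda(\rho)|^2=\|\tau\|^2$. The monomials $\prod\zeta_k^{m_k}$ are orthogonal with squared norms $\prod m_k!$. Hence $\|\tau\|$ is the increasing limit of the norms of $\tau_n=\tau|_{\zeta_{n+1}=\zeta_{n+2}=\dots=0}$ in $L^2(\C^n,\pi^{-n}e^{-|\zeta|^2})$.

By Takagi's factorization, a unitary change of variables makes the $n\times n$ corner $G_n$ diagonal, with entries $\gamma\ge0$. If some $\gamma\ge1$, the Gaussian integral $\|\tau_n\|^2$ diverges. Otherwise we use Mehler's formula for the bilinear pairing in one variable:
\begin{equation}\label{eq:mehler}
\big(e^{\alpha\zeta-\gamma\zeta^2/2},e^{\beta\zeta-\delta\zeta^2/2}\big)=(1-\gamma\delta)^{-1/2}\exp\frac{2\alpha\beta-\delta\alpha^2-\gamma\beta^2}{2(1-\gamma\delta)},\qquad|\gamma\delta|<1.
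\end{equation}
For $\beta=\bar\alpha$ and $\delta=\gamma$, the exponent lies between $|\alpha|^2/(1+\gamma)$ and $|\alpha|^2/(1-\gamma)$. Therefore
\begin{equation}\label{eq:norm}
\frac12\sum_{k\le n}|\alpha_k|^2\le\log\Big(\|\tau_n\|^2\det(1-G_nG_n^*)^{1/2}\Big)\le\frac{\sum_{k\le n}|\alpha_k|^2}{1-\|G_n\|}.
\end{equation}
So $\|\tau\|<\infty$ if and only if $\alpha\in\ell^2$, $G$ is Hilbert--Schmidt, and $\|G\|<1$.

We now quote two results. First, $\|G\|<1$ if and only if $x$ maps the unit disc conformally onto the exterior of a quasicircle~\cite[Chapters 3 and 9]{pom}. Second, a quasicircle is Weil--Petersson if and only if $G$ is Hilbert--Schmidt~\cite{tt,shen}. For such a curve, $\alpha\in\ell^2$ exactly when $\log H(\rho;\cdot)$ has finite Dirichlet integral, that is, when $\sum|p_k(\rho)|^2/k<\infty$. The last assertion follows from~\eqref{eq:scale}, since $G=\operatorname{diag}(t^k)$ for $x=y^{-1}+ty$. \qed

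\paragraph{Proofs of Theorems~\ref{thm:weld} and~\ref{thm:proc}.} Theorem~\ref{thm:weld} is the case $M=0$, so we prove Theorem~\ref{thm:proc}. Write $\Oh(U)$ for the holomorphic functions on $U$. Expand $f\in\Oh(\An)$ as $\sum_{k\in\Z'}f_kz^{k+1/2}$.

\emph{Step 1: a splitting.} Let $\Oh_0(\Omega_-)$ consist of the functions in $\Oh(\Omega_-)$ that vanish at the pole of $X$. The integral $\Ca f$ extends holomorphically to $\Omega_+$. By the residue theorem, the same integral over $|w|>|z|$ equals $\Ca f-f$, and it extends to an element of $\Oh_0(\Omega_-)$. With Liouville's theorem, this shows that $\Oh(\An)=\Oh(\Omega_+)\oplus\Oh_0(\Omega_-)$ and that $\Ca$ is the projection onto the first summand. Set
\[
W=H_+(z)\,\Oh(\Omega_+),\qquad W'=\frac{z\tilde x'(z)}{H_-(1/z)}\,\Oh(\Omega_-).
\]
We have $F_M=z\tilde x'H_-(1/z)^{-1}X\exp((1-\Ca)\log J)$, where $J$ now includes the factors $\phi_s$. Also $X\Oh_0(\Omega_-)=\Oh(\Omega_-)$. Hence
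\begin{equation}\label{eq:split}
F_0\,\Oh(\Omega_+)=W,\qquad F_M\,\Oh_0(\Omega_-)=W'.
\end{equation}
In particular, for $M=0$ we have $\Oh(\An)=W\oplus W'$, and~\eqref{eq:kernel} says that
\begin{equation}\label{eq:proj}
K(a,b)=(\Pi z^{b+1/2})_a,\qquad\Pi\text{ the projection onto $W$ along $W'$}.
\end{equation}

\emph{Step 2: convergence.} We use the fermionic Fock space of~\cite{oko}. It has an orthonormal basis $\ket{\lambda,c}$ indexed by partitions and charges, and operators $\psi_k,\psi_k^*$ that create and remove a particle at $k$. Let $E\ket{\lambda,c}=(|\lambda|+c^2/2)\ket{\lambda,c}$. Let $\mathcal D$ be the space of formal vectors $\nu$ with $\|r^E\nu\|<\infty$ for all $r\in(1/R_-,R_+)$.

Put $\ket u=\sum u_\lambda\ket{\lambda,0}$ and $\bra v=\sum v_\lambda\bra{\lambda,0}$. Analytic Jordan curves are Weil--Petersson. So Theorem~\ref{thm:wp} and~\eqref{eq:scale} show that $\ket u\in\mathcal D$ and that $\bra v$ is bounded for each of the norms $\|r^E\cdot\|$. For $f\in\Oh(\An)$ put $\psi(f)=\sum f_k\psi_k$. Then $\|r^E\psi(f)r^{-E}\|^2\le\sum|f_k|^2r^{2k}$. Thus $\psi(f)$ acts on $\mathcal D$, continuously in $f$. Each $\psi_k^*$ also acts on $\mathcal D$.

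Let $\Gamma_s\ket{\lambda,c}=\sum_\mu\omega_s(\lambda,\mu)\ket{\mu,c}$. The identity \cite[I.5, Ex.~28]{mac}
\[
\sum_{\kappa,\lambda}Q^{|\kappa|}|s_{\lambda/\kappa}(\sigma)|^2=\prod_{k\ge1}\frac1{1-Q^k}\exp\frac{|p_k(\sigma)|^2}{k(1-Q^k)},\qquad0<Q<1,
\]
shows that $r^E\Gamma_s{r'}^{-E}$ is Hilbert--Schmidt whenever $1/R_-<r<r'<R_+$. The matrix of its absolute values is then Hilbert--Schmidt too. Hence $\Gamma_s$ acts on $\mathcal D$, and the weights are absolutely summable with sum $Z=\bra v\Gamma_M\cdots\Gamma_1\ket u$. The usual commutation relation for half-vertex operators~\cite{oko} reads
\begin{equation}\label{eq:comm}
\Gamma_s\psi(f)=\psi(\phi_sf)\Gamma_s.
\end{equation}

\emph{Step 3: annihilation.} We claim that
\begin{equation}\label{eq:kill}
\psi(f)\ket u=0\quad(f\in W),\qquad\bra v\psi(f)=0\quad(f\in W').
\end{equation}
Let $g^j=H_+x_+^{j-1}$. Then $u_\lambda=\det[g^j_{k_i}]_{i,j\le N}$, where $k_1>k_2>\cdots$ are the particles of $\lambda$. For $N$ large, any given coordinate of $\psi(g^j)\ket u$ is the first-column expansion of a determinant with columns $g^j,g^1,\dots,g^N$, so it vanishes. By Runge's theorem, the span of the $g^j$ is dense in $W$. This proves the first claim.

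Now let $h^j=H_-x_-^{j-1}$. Take a basis vector $\ket S$ of charge $-1$, with particles $k_2>k_3>\cdots$, and take $N$ large. For every $k$, the number $\bra v\psi_k\ket S$ is the determinant with rows $(h^j_k)_{j\le N},(h^j_{k_2})_{j\le N},\dots,(h^j_{k_N})_{j\le N}$. So $\bra v\psi(f)\ket S$ is a determinant whose first row has the entries
\begin{equation}\label{eq:orth}
\sum_kf_kh^j_k=\oint f(z)H_-(1/z)\,\tilde x(z)^{j-1}\frac{\dx z}{2\pi\im z}.
\end{equation}
For $f\in W'$ these vanish, by Cauchy's theorem in the variable $\tilde x\in\Omega_-$.

\emph{Step 4: Wick's argument.} The total weight of the sequences with particles at given points $(s_i,k_i)$ is obtained by inserting $\psi_{k_i}\psi^*_{k_i}$ in $\bra v\Gamma_M\cdots\Gamma_1\ket u$ at time $s_i$, that is, between $\Gamma_{s_i+1}$ and $\Gamma_{s_i}$. More generally, insert equally many $\psi$'s and $\psi^*$'s anywhere. Take one operator $\psi_b$, at time $s'$, and split it as
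\[
\psi_b=\psi(F_{s'}\,\Ca f)+\psi(F_{s'}(1-\Ca)f),\qquad f=z^{b+1/2}/F_{s'}.
\]
Move the first term to the right and the second to the left. By~\eqref{eq:comm}, the prefactor is $F_s$ at time $s$. By~\eqref{eq:split} and~\eqref{eq:kill}, both terms vanish on reaching the ends. What remains comes from passing the operators $\psi_a^*$. If $\psi_a^*$ is at time $s$, the anticommutator is $(F_s\Ca f)_a$ when $\psi^*_a$ is on the right, and $(F_s(1-\Ca)f)_a$ when it is on the left.

This is the Laplace recursion for a determinant. By induction, the total weight is $Z$ times the determinant with entries $(F_s\Ca f)_a$ in the first case and $(F_s(\Ca-1)f)_a$ in the second. These are the two double integrals in the theorem. They agree when $s=s'$ and $a\ne b$.

It remains to show $Z\ne0$. If $Z=0$, then for each $n$ the event that every $S(\lambda^s)$ contains $-\frac12,\dots,\frac12-n$ has weight $0$. These events decrease to the event that all the partitions are empty, which has weight $1$. This contradicts absolute summability. \qed

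\paragraph{Proof of Theorem~\ref{thm:theta}.} Condition (A) holds with $x_+=y^{-1}+y$ and $x_-=y^{-1}+qy$. Multiplying $H_+$ by $1-y^2$ multiplies $F_q$ by $\theta_{q^2}(z^2)$. Multiplying $H_-$ by $1-qy^2$ divides $F_q$ by $\theta_{q^2}(qz^2)$. So it suffices to prove~\eqref{eq:theta} for $\chi=\tilde\chi=sp$. Let
\[
k(z,w)=\frac{F_q(z)}{F_q(w)}\,\frac{(q;q)_\infty^2\,\theta_{q^2}(w^2)\,\theta_{q^2}(qz^2)}{\theta_q(wz)\,\theta_q(w/z)}.
\]
For $f\in\Oh(\An)$, let $f^<(z)$ and $f^>(z)$ be the integrals of $k(z,w)f(w)\,\dx w/(2\pi\im w)$ over $|w|<|z|$ and over $|w|>|z|$. Since $\An\subset\{|q|^{1/2}<|z|<1\}$, the only pole in $\An$ is $w=z$. Since $\theta_{q^2}(z^2)\theta_{q^2}(qz^2)=\theta_q(z^2)$, the residue of $k(z,w)/w$ there is $-1$. Hence $f=f^<-f^>$. By~\eqref{eq:proj}, it is enough to show that $f^<\in W$ and $f^>\in W'$.

Fix $w\in\An$ and put $r=|w|$. The function $k(z,w)/H_+(z)$ is holomorphic for $r<|z|<1/r$ and invariant under $z\mapsto1/z$. It is therefore a holomorphic function of $z+1/z$ inside the corresponding ellipse. Letting $r\downarrow1/R_-$ gives $f^<\in W$.

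Next, $z\tilde x'(z)=z(1-q/z^2)$. Up to a factor depending only on $w$, the function $k(z,w)H_-(1/z)/(z\tilde x'(z))$ equals
\[
\prod_{n\ge0}\frac{H_+(q^nz)H_+(q^{n+1}/z)}{H_-(q^nz)H_-(q^{n+1}/z)}\cdot(qz^2;q^2)_\infty(q^3/z^2;q^2)_\infty\cdot\frac1{z\,\theta_q(wz)\theta_q(w/z)}.
\]
Each of the three factors is holomorphic for $|q|/r<|z|<r$ and invariant under $z\mapsto q/z$. For the last factor, use $\theta_q(qy)=-\theta_q(y)/y$. So the product is a holomorphic function of $\tilde x=z+q/z$. For $q=0$, it is simply holomorphic for $|z|<r$. Letting $r\uparrow R_+$ gives $f^>\in W'$.

Finally, $Z$ is the bilinear Hall pairing of the two series $\tau$ from the proof of Theorem~\ref{thm:wp}. Their Grunsky matrices are $\operatorname{diag}(1)$ and $\operatorname{diag}(q^k)$. Their linear coefficients are $a_k/\sqrt k$ and $b_k/\sqrt k$. After opposite rescalings~\eqref{eq:scale}, both series have finite norm. The pairing then factors over $k$, and~\eqref{eq:mehler} gives~\eqref{eq:Z}. \qed

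\paragraph{Proof of Theorem~\ref{thm:abel}.} We express the entries of $K_t$ through non-principal minors of a matrix $L$. We then control these minors using only the principal ones.

\emph{Step 1: the matrix $L$.} Unitriangular column operations turn the series $H_+x_+^{j-1}$ into
\[
z^{b+1/2}+\sum_{a>0}A(a,b)z^{a+1/2},\qquad b\in\Z',\ b<0.
\]
Define $B$ in the same way from $H_-$ and $x_-$. The entries of $A$ and $B$ are polynomials in the data. Let $I(\lambda)$ be the symmetric difference of $S(\lambda)$ and $S(\emptyset)$, so that $|\lambda|=\sum_{i\in I(\lambda)}|i|$. Up to a common sign, $u_\lambda$ and $v_\lambda$ are the minors of $A$ and $B$ indexed by $I(\lambda)$. List the positive indices first and put
\[
L=\begin{pmatrix}0&A\\-B^{\mathsf T}&0\end{pmatrix}.
\]
Then $\det L_{I(\lambda)}=u_\lambda v_\lambda$, and all other finite principal minors vanish. Hence $C:=\sum_I|\det L_I|$ is finite. Let $L_t$ be obtained from $L$ by replacing $B(a,b)$ with $B_t(a,b)=t^{a-b}B(a,b)$.

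Suppose for the moment that the data converge near $0$. Fix a small $r>0$ and use the norm $(\sum|f_k|^2r^{2k})^{1/2}$. By Theorem~\ref{thm:wp} applied to hooks, $A$ is bounded and $\|B_t^{\mathsf T}\|=O(t)$. So for small $t$, the operator $1+L_t$ is inverted by a Neumann series in $B_t^{\mathsf T}A$.

Let $e=z^{b+1/2}$ and $f=\Pi e$. Subscripts $\pm$ denote the parts with positive and negative indices. Since $f\in W$, we have $f_+=Af_-$ by density. Since $e-f\in W'$, the vanishing of~\eqref{eq:orth} gives $(e-f)_-=-B_t^{\mathsf T}(e-f)_+$. Together these say that $1+L_t$ maps $((e-f)_+,f_-)$ to $e$. By~\eqref{eq:proj},
\begin{equation}\label{eq:KL}
K_t(a,b)=\mathbf 1_{a=b>0}-\operatorname{sgn}(a)\,(1+L_t)^{-1}(a,b).
\end{equation}
Each Taylor coefficient on the right is a polynomial in finitely many entries of $A$ and $B$, as announced. Truncating the data now shows that, for arbitrary data, both~\eqref{eq:KL} and
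\begin{equation}\label{eq:formal}
\sum_{\lambda:\,\{k_1,\dots,k_n\}\subset S(\lambda)}t^{|\lambda|}u_\lambda v_\lambda=Z_t\det[K_t(k_i,k_j)]
\end{equation}
hold in $\C[[t]]$. The case $n=1$ proves the required convergence of the diagonal entries.

\emph{Step 2: a factorization.} Introduce variables $\mathbf t=(t_i)_{i\in\Z'}$, and put $T=\operatorname{diag}(t_i)$ and $\mathbf t^I=\prod_{i\in I}t_i$. Fix $a\ne b$, let $\Lambda=\Z'\setminus\{a,b\}$, and write
\[
\det(1+TL)=\sum_I\mathbf t^I\det L_I=P_0+t_aP_a+t_bP_b+t_at_bP_{ab},\qquad f_{ab}=\sum_{I\subset\Lambda}\mathbf t^I\det L_{(a,I),(b,I)}.
\]
The last minor has rows $a,I$ and columns $b,I$, in this order. The series $P_0,P_a,P_b,P_{ab}$ and $f_{ab}$ depend on $(t_i)_{i\in\Lambda}$ and have degree at most one in each variable. Consider the $2\times2$ matrix
\[
N=L_{\{a,b\}}-L_{\{a,b\},\Lambda}(1+T_\Lambda L_\Lambda)^{-1}T_\Lambda L_{\Lambda,\{a,b\}}.
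\]
Schur complementation gives $P_a=P_0N_{aa}$, $P_b=P_0N_{bb}$, $P_{ab}=P_0\det N$ and $f_{ab}=P_0N_{ab}$. Consequently
\begin{equation}\label{eq:dodgson}
f_{ab}f_{ba}=D:=P_aP_b-P_0P_{ab},\qquad\det(1+TL)\,(1+TL)^{-1}(a,b)=-t_af_{ab}.
\end{equation}
The first identity is that of Desnanot and Jacobi. It is used in~\cite{av} to study principal minors of finite matrices.

At $t_i=t^{|i|}$ we have $\det(1+TL)=Z_t$. Moreover $L_t=\Delta^{-1}TL\Delta$, where $\Delta$ is diagonal with entries $t_i$ for $i>0$ and $1$ for $i<0$. So by~\eqref{eq:KL} and~\eqref{eq:dodgson}, the series $Z_tK_t(a,b)$ equals $f_{ab}|_{t_i=t^{|i|}}$, up to a sign and a nonnegative power of $t^{1/2}$.

We have $f_{ab}\ne0$ if and only if the directed graph of nonzero entries of $L$ has a path from $a$ to $b$. Indeed, every nonzero term of one of the minors contains such a path. Conversely, a shortest path gives a minor that is triangular with nonzero diagonal, after reordering. Hence, if $(a,b)$ is essential, both $f:=f_{ab}$ and $g:=f_{ba}$ are nonzero. We assume this from now on.

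\emph{Step 3: convergence for $|t|<1$.} Let $\mathsf M(h)$ be the exponential of the mean of $\log|h|$ over the unit torus. If the polynomial $h$ has degree at most one in each variable, then each of its coefficients is at most $\mathsf M(h)$ in modulus. This inequality of Mahler~\cite{mah} follows by induction from Jensen's formula $\mathsf M(c+c't)=\max(|c|,|c'|)$.

Take any coefficients $f_I$ of $f$ and $g_{I'}$ of $g$, and set the variables outside $I\cup I'$ to zero. Then
\[
|f_I||g_{I'}|\le\mathsf M(f)\mathsf M(g)=\mathsf M(D)\le C^2.
\]
Since $f$ and $g$ are both nonzero, both have bounded coefficients. They therefore converge absolutely whenever $\sum|t_i|<\infty$. In particular $Z_tK_t(a,b)$ converges for $|t|<1$.

\emph{Step 4: a gradient bound.} Let $\bar P$ be the sum of $P_0,P_a,P_b,P_{ab}$ after each coefficient of each of them is replaced by its modulus. Let $0\le t_i\le1$ with $\sum t_i<\infty$. Then $\bar P\le C$, and the formula for $D$ gives
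\[
|D|\le C^2,\qquad|\partial_iD|\le C\,\partial_i\bar P,\qquad|\tfrac12\partial_i^2D|\le(\partial_i\bar P)^2.
\]
Since $f$ and $g$ are affine in $t_i$, the numbers $g\,\partial_if$ and $f\,\partial_ig$ have sum $\partial_iD$ and product $\frac12D\,\partial_i^2D$. A root of $\zeta^2-c\zeta+c'$ has modulus at most $|c|+|c'|^{1/2}$. Therefore
\begin{equation}\label{eq:grad}
|g\,\partial_if|\le2C\,\partial_i\bar P.
\end{equation}

\emph{Step 5: the limit.} The series $D$ is nonzero and has absolutely summable coefficients. Take a finite set $\Lambda_0\subset\Lambda$ and set $t_i=1$ outside it. This turns $D$ into a polynomial $D_0$ in $(t_i)_{i\in\Lambda_0}$. As $\Lambda_0$ grows, each coefficient of $D_0$ tends to the corresponding coefficient of $D$. So we can choose $\Lambda_0$ with $D_0\ne0$. We can then choose two values in $[0,1]$ for each variable in $\Lambda_0$ so that $D_0$ vanishes nowhere on the resulting grid.

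Fix the variables in $\Lambda_0$ at a grid point, and put $t_i=t^{|i|}$ for the others. For $t$ near $1$ we have $|D|\ge\delta$ for some $\delta>0$. Since $\partial_if/f=g\,\partial_if/D$, the bound~\eqref{eq:grad} gives
\[
\Big|\frac{\dx}{\dx t}\log f\Big|\le\frac{2C}{\delta}\,\frac{\dx}{\dx t}\bar P.
\]
The function $\bar P$ is increasing in $t$ and bounded. Hence $\log f$, and so $f$, has a limit as $t\uparrow1$.

Now $f$ is affine in each variable of $\Lambda_0$. Its value with $t_i=t^{|i|}$ for all $i$ is thus a linear combination of its values on the grid, with coefficients continuous in $t$. So $Z_tK_t(a,b)$ has a limit as $t\uparrow1$.

To conclude, replace the inessential entries in~\eqref{eq:formal} by $0$, which changes nothing, and multiply by $Z_t^{n-1}$. The right side becomes $\det[Z_tK_t(k_i,k_j)]$, and all the series converge for $|t|<1$. Letting $t\uparrow1$ and dividing by $Z^n$ proves the theorem. \qed

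\paragraph{Proof of Theorem~\ref{thm:conv}.} Sufficiency follows from Theorem~\ref{thm:abel}. For necessity, let $H=H(\rho^+;\cdot)$ be a polynomial with $H(0)=1$. Let $\rho^-$ consist of two variables $\varepsilon$ and $c\varepsilon$, with $c=1/2$. For small $\varepsilon>0$ the measure exists. Put
\[
V(y,y')=(y-y')\Phi(y,y'),\qquad U(y,y')=V(y,y')H(y)H(y')=\sum_{k,l\ge0}U_{kl}y^ky'^l.
\]
Exactly two particles occupy the sites $k-3/2$, $k\ge0$, which we label by $k$. The weight of the pair $\{k,l\}$ is a nonzero constant times $\varepsilon^{k+l}Q_{kl}$, where $Q_{kl}=(c^k-c^l)U_{kl}$.

We claim that $Q$ has rank at most $4$. For $k>l$, the coefficient $U_{kl}$ is a nonzero polynomial in the coefficients of $H$, since its part of top weighted degree is the Schur function $s_{(k-1,l)}$. Rank bounds are closed conditions. So it suffices to treat the corner $k,l\le n$, with $H$ generic of degree at least $n$, and then $Q_{kl}\ne0$ for $k\neq l$.

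On these sites, a correlation kernel $K$ has nonzero principal minors of order $2$ and vanishing principal minors of orders $3$ and $4$. Suppose some $4\times4$ principal submatrix had rank $3$. Its adjugate would have rank one and zero diagonal. Its left and right null vectors would then have disjoint supports, so one of them would have at most two nonzero entries. This would make a principal minor of order $2$ vanish, a contradiction.

Hence all $4\times 4$ principal submatrices have rank $2$. Bordering a fixed invertible $2\times2$ principal block shows that $K$ has rank $2$. So $K(k,l)=\alpha_k\cdot\beta_l$ with $\alpha_k,\beta_l\in\C^2$, and its principal minors of order $2$ are $\det(\alpha_k,\alpha_l)\det(\beta_k,\beta_l)$. This is an entrywise product of two matrices of rank at most $2$, which proves the claim.

The generating function $\mathcal Q(y,y')=U(cy,y')-U(y,cy')$ therefore has rank at most $4$, for every polynomial $H$ with $H(0)=1$. Take small nonzero $y_1,\dots,y_6$ such that the twelve points $y_i,cy_i$ are distinct. Choose $H$ equal to $0$ at $cy_4,cy_5,cy_6$ and equal to $1$ at the other nine. The symmetric matrix $[\mathcal Q(y_i,y_j)]$ then has a zero lower right $3\times3$ block, and its upper right block is $[V(cy_i,y_j)]_{i\le3<j}$. Its determinant vanishes, so the determinant of this block vanishes.

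By continuity, all $3\times3$ minors of $V$ vanish. As $V$ is antisymmetric, so do its $4\times4$ Pfaffians. Use the points $y,y',0,y_0$, with $y_0\ne0$ fixed, and recall that $V(y,0)=y$. We obtain
\[
y_0V(y,y')=y'V(y,y_0)-yV(y',y_0).
\]
The function $x(y)=-V(y,y_0)/(yy_0)$ is a coordinate, and the last identity says that $\Phi=\Phi_x$. \qed

\section{Concluding remarks}\label{sec:rem}

First, the inessential entries in Theorem~\ref{thm:abel} must in general be discarded. Take $\rho^+=0$, $x_+=y^{-1}+\sum_{n\ge1}c_ny^n$ and $x_-=y^{-1}$, and let $\rho^-$ be the single variable $1$. Then $m$ is the point mass at $\emptyset$. However, \eqref{eq:proj} gives $K_t(-\frac12,-\frac32)=-\sum c_nt^n$, which can diverge for every $t\ne0$.

Second, for Hermitian measures condition (A) amounts to asking that the curve be analytic and that $\log H$ extend beyond the unit circle. Theorem~\ref{thm:wp} identifies all the remaining cases, and Theorem~\ref{thm:abel} supplies their kernels. In these cases $K_t$ is the contour integral~\eqref{eq:kernel} for every $0<t<1$.

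Third, let $x$ describe a Weil--Petersson curve and take $H(\rho;y)=\sqrt{-y^2x'(y)}$. Then $\alpha=0$ in~\eqref{eq:norm}, so $\sum_\lambda|s^x_\lambda(\rho)|^2=\det(1-GG^*)^{-1/2}$. The Loewner energy of the curve is $I^L=-12\log\det(1-GG^*)$ \cite{tt,wang}. Thus each such curve yields a determinantal probability measure on partitions with partition function $e^{I^L/24}$.

Fourth, we have removed the analytic hypothesis only at a single time: Theorem~\ref{thm:proc} still assumes (A). We have also not studied asymptotics. It would be interesting to find the edge limits of the probability measures $t^{|\lambda|}|sp_\lambda(\rho)|^2$ as $t\uparrow1$, and to compare them with the Airy$_{2\to1}$ limit obtained in~\cite{bet} for signed measures.

\end{document}
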